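# Wino decays in bilinear R-parity violating SUSY: closed-form branching ratios and a stronger LHC limit from seesaw searches

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the decay widths of a wino LSP in the bilinear R-parity violating (bRPV) MSSM in closed form. They are the widths of a type-III seesaw triplet, apart from two effects of slepton–Higgs mixing: a shift of the Higgs amplitude, and three-body decays to third-generation fermions. Neutrino data bound both effects and make the decay prompt. For heavy scalars both effects vanish, so the CMS seesaw search applies without recasting. Winos are then excluded at 95% CL up to **845 GeV** for any flavor composition, **930 GeV** for the inverted hierarchy, and **980 GeV** for the normal hierarchy with the smallest loop mass. The previous limit was 565 GeV, with a projected HL-LHC reach of 950 GeV. For finite scalar masses we derive a lower bound on the signal yield and estimate the resulting limit. Our formulas reproduce the published best-fit branching ratios to within one percentage point. They also show that the three-body modes, which those fits omit, dominate at the best-fit points.

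## 1 Introduction

Oscillation experiments require at least two massive neutrinos. The MSSM accommodates them without new fields if its superpotential is extended by

$$W_{\rm bRPV}=\epsilon_i\hat L_i\hat H_u ,\tag{1}$$

together with the corresponding soft terms $B_i$ [1]. One mass then arises from mixing with the gauginos, and a second from sneutrino loops [2]. The same parameters make the lightest supersymmetric particle (LSP) decay, with a flavor pattern tied to neutrino mixing [3].

Choudhury and Mondal [4] recently fitted this model for a wino LSP. They found ${\rm Br}(\tilde\chi_1^\pm\to Z\ell^\pm)\simeq23\%$ at their best-fit points. Recasting the ATLAS trilepton resonance search [5], they excluded masses up to 565 GeV and projected 950 GeV for the HL-LHC. We know of no stronger limit for this scenario. A newer ATLAS search [6], motivated by the Higgs-dominated decays of Ref. [7], reaches 1100 GeV, but that figure assumes that every wino decays to a Higgs boson.

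We use the fact that the wino has the quantum numbers of the type-III seesaw fermion. The widths of that fermion are well known [8], and the strongest limits on it come from CMS [9]. Slepton–Higgs mixing has also been considered before in decays of bino-like neutralinos [10, 11]. Our contribution is to compute how the wino departs from the seesaw triplet, to bound the departure with neutrino data, and to deduce the mass limit. No simulation is used.

Section 2 treats the neutrino masses, and Section 3 derives the widths and the bound on the signal yield. The limits are obtained in Section 4, and Section 5 concludes.

## 2 Neutrino mass generation and observables

We write $s_\beta=\sin\beta$, $c_{2\beta}=\cos2\beta$ and so on, with $v=246$ GeV. The left-handed sleptons have a common mass $m_L$, as in Ref. [4]. Since $H_d$ and $L_i$ carry the same charges, we may rotate them into each other.

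For the fermions we use the basis with $\epsilon_i=0$. The sneutrino vevs are then $\langle\tilde\nu_i^*\rangle=\xi_iv/\sqrt2$, where in the conventions of Ref. [4]

$$\xi_i=(v_i+v_d\epsilon_i/\mu)/v .\tag{2}$$

For the scalars we use the basis with no sneutrino vevs. We set $H_u^0=s_\beta H^0+c_\beta\Phi^0$ and $H_d^{0*}=c_\beta H^0-s_\beta\Phi^0$, so that only $H$ has a vev. The terms of the potential linear in $\tilde\nu_i$ are $\tilde\nu_i(-B_iH_u^0+m_i^2H_d^{0*})$. The tadpole condition gives $m_i^2=B_i\tan\beta$, and hence

$$V\supset-b_i\,\tilde\nu_i\Phi^0+{\rm h.c.},\qquad b_i=B_i/c_\beta .\tag{3}$$

The neutrino mass matrix has the form [2, 4]

$$m_\nu=A\,\xi\xi^T+C\,bb^T+C'(\xi b^T+b\,\xi^T).\tag{4}$$

Gaugino exchange gives $|A|=m_Z^2/\bar M$, with $1/\bar M=s_W^2/M_1+c_W^2/M_2$.

To find $C$, we need the CP-even mass matrix in the $(H,\Phi)$ basis:

$$\begin{pmatrix}m_Z^2c_{2\beta}^2&-m_Z^2s_{2\beta}c_{2\beta}\\-m_Z^2s_{2\beta}c_{2\beta}&m_A^2+m_Z^2s_{2\beta}^2\end{pmatrix}.\tag{5}$$

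At Euclidean momentum squared $x$, the propagators of the CP-odd and CP-even parts of $\Phi^0$ therefore differ by

$$\frac{m_Z^2s_{2\beta}^2\,x}{(x+m_A^2)(x+m_h^2)(x+m_H^2)}\simeq\frac{m_Z^2s_{2\beta}^2}{(x+m_A^2)^2}.$$

Inserting this between the two sneutrino propagators of the gaugino loop gives the decoupling limit of the known result [2]:

$$|C|=\frac{m_Z^2s_{2\beta}^2}{64\pi^2}\sum_{k=1,2}g_k^2M_kJ_k,\qquad J_k=\int_0^\infty\frac{x\,dx}{(x+M_k^2)(x+m_L^2)^2(x+m_A^2)^2},\tag{6}$$

where $(g_1,g_2)=(g',g)$.

We define the tree-level mass, the loop-to-tree ratio and the weight of the mixed term:

$$m_{\rm tree}=|A||\xi|^2,\qquad t=\frac{|C||b|^2}{|A||\xi|^2},\qquad r=\frac{C'^2}{AC}.$$

Completing the square in Eq. (4) gives $m_\nu=pp^T+qq^T$, with $p=\sqrt{A(1-r)}\,\xi$ and $q=\sqrt C\,(b+C'\xi/C)$. One neutrino is thus massless, and we label it 0. It is $\nu_1$ for the normal hierarchy (NH) and $\nu_3$ for the inverted hierarchy (IH).

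Let $m_-<m_+$ be the other two masses. Let $e_\mp$ be the corresponding columns of $U^*$, where $U$ is the PMNS matrix. Then

$$pp^T+qq^T=m_-e_-e_-^T+m_+e_+e_+^T .$$

The pairs $(p,q)$ and $(\sqrt{m_-}e_-,\sqrt{m_+}e_+)$ are therefore related by a complex orthogonal matrix [12]:

$$p=\alpha_1\sqrt{m_-}\,e_-+\alpha_2\sqrt{m_+}\,e_+,\qquad \pm q=-\alpha_2\sqrt{m_-}\,e_-+\alpha_1\sqrt{m_+}\,e_+,$$

with $\alpha_1^2+\alpha_2^2=1$. Both $|p|^2$ and $|q|^2$ lie between $m_-$ and $m_+$ times $|\alpha_1|^2+|\alpha_2|^2$, and this factor is at least 1. Hence, for all CP phases,

$$m_{\rm tree}\ge\frac{m_-}{|1-r|},\qquad \sqrt t\le\sqrt{|1-r|\frac{m_+}{m_-}}+\sqrt{|r|},\qquad \sum_iU_{i0}\,\xi_i=0 .\tag{7}$$

The ratio $r$ is of one-loop order, and we set it to zero in numerical values. With the oscillation parameters of Ref. [4], Eq. (7) gives:

- NH: $m_{\rm tree}\ge8.7$ meV and $\sqrt t\le2.42$.
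- IH: $m_{\rm tree}\ge49$ meV and $\sqrt t\le1.01$.

## 3 Parameter space and analysis details

We denote the wino mass by $M$ and make the following assumptions.

- The bino and Higgsinos are well above the wino. Numerical values use $M_1=\mu=3$ TeV and $M\ge565$ GeV.
- The scalars satisfy $m_A,m_L>M$. Decays are computed at tree level, with the tree-level Higgs potential.
- Scalar exchange through the couplings induced by the basis rotations is neglected. At the best-fit points of Ref. [4], these amplitudes are a few percent of those induced by $b_i$. They vanish for heavy scalars.
- Squarks are decoupled in production, as in the cross sections used in Refs. [4–6]. Squarks at a few TeV would lower the rate [13] and weaken those limits as well as ours.

We take $g^2=0.41$, $g'^2=0.13$, $s_W^2=0.23$, and SM Yukawa couplings $(y_t,y_b,y_\tau)=(0.85,0.014,0.010)$.

### 3.1 Two-body decays

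In the basis $\epsilon_i=0$, the slepton $\tilde L_i$ contains the light doublet with amplitude $\xi_i$. The wino–slepton–lepton vertex therefore includes

$$\mathcal L\supset-\frac g{\sqrt2}\,\xi_i\,\tilde W^a\,(i\sigma^2H^*)^\dagger\sigma^aL_i+{\rm h.c.}\tag{8}$$

This is the type-III seesaw coupling, with mixing angles $m_W\xi_i/M$.

We now check that bino and Higgsino mixing preserve this identification. Neglecting lepton masses, only the combination $\sum_i\xi_iL_i$ mixes, so it is enough to treat one flavor. That flavor couples to the gauginos like $\tilde H_d$, with $c_\beta$ replaced by $\xi$.

Write the light neutral state as $(n_B,n_W,n_d,n_u,1)$ in the basis $(\tilde B,\tilde W^3,\tilde H_d,\tilde H_u,\nu)$. Write the light charged state as $(l_W,l_d,1)$ in the basis $(\tilde W^-,\tilde H_d^-,\ell)$. To first order in $\xi$, the zero-eigenvalue equations of the standard mass matrices give

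$$n_B=\frac{s_Wm_Z\xi_0}{M_1},\qquad n_W=-\frac{m_W\xi_0}{M_2},\qquad (n_d,n_u)=\frac{m_Z^2\xi_0}{\mu\bar M}(s_\beta,-c_\beta),$$

$$l_W=-\frac{\sqrt2m_W\xi}{M_2-m_W^2s_{2\beta}/\mu},\qquad l_d=-\frac{\sqrt2m_Ws_\beta}{\mu}\,l_W,$$

where $\xi_0=\xi/[1-m_Z^2s_{2\beta}/(\mu\bar M)]$.

Let $N_a$, $\mathcal U_a$ and $\mathcal V_a$ be the R-parity conserving mixing components of $\tilde\chi_1^0$ and $\tilde\chi_1^\pm$. By orthogonality, the lepton components of these states are

$$a_N=-(N_1n_B+N_2n_W+N_3n_d+N_4n_u),\qquad a_C=-(\mathcal U_1l_W+\mathcal U_2l_d).$$

The gauge couplings follow by inserting these vectors into the weak currents. The Higgs couplings follow from the derivative of the mass matrices with respect to $v$. Up to overall signs they are:

| Mode | Coupling $G$ | Pure-wino magnitude |
|---|---|---|
| $\tilde\chi^0\to W\ell$ | $g[N_2l_W+(N_3l_d+a_N)/\sqrt2]$ | $gm_W\xi/(\sqrt2M)$ |
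| $\tilde\chi^0\to Z\nu$ | $\frac g{2c_W}[N_3n_d-N_4n_u+a_N]$ | $gm_Z\xi/(2M)$ |
| $\tilde\chi^0\to h\nu$ | $\frac{m_Z\xi_0}v[c_WN_2-s_WN_1-\frac{m_Z}{\bar M}(c_\beta N_3-s_\beta N_4)]$ | $g\xi/2$ |
| $\tilde\chi^\pm\to W\nu$ | $g[\mathcal V_1n_W-\mathcal V_2n_u/\sqrt2]$ | $gm_W\xi/M$ |
| same, other chirality | $g[\mathcal U_1n_W+(\mathcal U_2n_d+a_C)/\sqrt2]$ | $0$ |
| $\tilde\chi^\pm\to Z\ell$ | $\frac g{2c_W}\,\mathcal U_1l_W$ | $gm_Z\xi/(\sqrt2M)$ |
| $\tilde\chi^\pm\to h\ell$ | $\frac{l_W}v[M_2\mathcal V_1-\sqrt2m_Ws_\beta\mathcal V_2]$ | $g\xi/\sqrt2$ |

The Higgsino components are of order $m_W/(|\mu|-M)$, and each comes with a further factor $m_Z/\mu$ or $m_Z/M$. The bino component $N_1$ is already of second order. The last column therefore has relative corrections of order $m_Z^2/[M(|\mu|-M)]\le0.6\%$, which we drop.

One contribution remains. By Eq. (3), slepton exchange couples $\Phi$ to $\tilde WL_i$ as in Eq. (8), with $\xi_i$ replaced by $b_i/m_L^2$. The Goldstone bosons contain no $\Phi$. By Eq. (5), however, $h$ contains $\Phi$ with amplitude $m_Z^2s_{2\beta}c_{2\beta}/m_A^2$. In the Higgs channels alone, $\xi_i$ is thus shifted by

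$$\delta_i=\frac{m_Z^2s_{2\beta}c_{2\beta}}{m_A^2m_L^2}\,b_i .\tag{9}$$

Define $x_X=m_X^2/M^2$, $F_V=(1-x_V)^2(1+2x_V)$ and $F_h=(1-x_h)^2$. A chiral coupling gives the width $|G|^2M^3F_V/(32\pi m_V^2)$ for a vector and $|G|^2MF_h/(32\pi)$ for the Higgs. For the neutralino we sum over conjugate final states. Both winos then have

$$\Gamma_{W,i}=2\gamma F_W|\xi_i|^2,\qquad \Gamma_{Z,i}=\gamma F_Z|\xi_i|^2,\qquad \Gamma_{h,i}=\gamma F_h|\xi_i+\delta_i|^2,\tag{10}$$

with $\gamma=g^2M/(64\pi)$.

At $\delta=0$ these are the seesaw widths [8], with flavor fractions $f_i=|\xi_i|^2/|\xi|^2$. The ratio $W:Z:h\simeq2:1:1$ is then independent of $\tan\beta$ and of the hierarchy. The vertices have the same chiralities as in the seesaw model, so the decay distributions agree too.

### 3.2 Three-body decays

The virtual $\Phi$ can also produce a fermion pair. A fermion $\psi$ with $N_\psi$ colors couples to $H$ with strength $y_\psi$ and to $\Phi$ with strength $\zeta_\psi y_\psi$. Here $\zeta_t=\cot\beta$ and $\zeta_b=\zeta_\tau=-\tan\beta$.

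We work at leading order in $m_t^2/M^2$ and ignore identical-lepton interference in the small $\tau$ channel. At unit $\xi$, the width into a doublet of mass squared $s$ is $4\gamma(1-s/M^2)^2$. The fermion pair contributes the spectral weight $N_\psi y_\psi^2s/(16\pi^2)$. Adding $\Phi$ and $H$ exchange gives

$$\frac{d\Gamma_3}{ds}=4\gamma\Big(1-\frac s{M^2}\Big)^2\sum_{i,\psi}\frac{N_\psi y_\psi^2\,s}{16\pi^2}\left|\frac{\zeta_\psi b_i}{(m_L^2-s)(m_A^2-s)}-\frac{\xi_i}s\right|^2 .\tag{11}$$

The $|\xi|^2$ term is the off-shell tail of Eq. (10), which the seesaw model shares. The other two terms integrate to $4\gamma|\xi|^2R$, where

$$R=Y_2K_2\,\omega^2-\frac{Y_1K_1}{\sqrt3\,\pi}\,\omega\cos\varphi,\qquad \omega=\frac{M^2|b|}{8\sqrt3\,\pi\,m_L^2m_A^2|\xi|}.\tag{12}$$

Here $Y_n=\sum_\psi N_\psi y_\psi^2\zeta_\psi^n$ and $\cos\varphi={\rm Re}(\xi^\dagger b)/(|\xi||b|)$. The propagator factors are

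$$K_1=3\int_0^1(1-x)^2\Delta\,dx,\qquad K_2=12\int_0^1x(1-x)^2\Delta^2\,dx,$$

with $\Delta^{-1}=(1-xM^2/m_L^2)(1-xM^2/m_A^2)$.

### 3.3 Constraints from neutrino data

Both departures from the seesaw model are controlled by $\omega$. Let $d=|\delta|/|\xi|$. Equations (6), (9) and (12) give

$$d=8\sqrt3\,\pi\,|s_{2\beta}c_{2\beta}|\frac{m_Z^2}{M^2}\,\omega,\qquad \omega^2=\frac{t\,M^4}{3s_{2\beta}^2\,\bar M\,m_L^4m_A^4\sum_kg_k^2M_kJ_k}.\tag{13}$$

For $m_A=m_L=\tilde m\gg M_k$ we have $J_k\to1/(3\tilde m^6)$. Since Eq. (7) bounds $t$, **$\omega$ falls as $1/\tilde m$, uniformly over all parameters that fit the oscillation data.** This holds even though $b$ must grow to maintain the loop mass.

The lifetime is bounded as well. The $W$ and $Z$ modes alone give a width of about $3\gamma|\xi|^2$, and $|\xi|^2=m_{\rm tree}\bar M/m_Z^2$. Hence

$$\Gamma\ \gtrsim\ \frac{3g^2M\bar M}{64\pi m_Z^2}\,\frac{m_-}{|1-r|}.\tag{14}$$

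For NH this means $c\tau\lesssim80\ \mu$m at 565 GeV and $c\tau\lesssim36\ \mu$m at 845 GeV. For IH the bounds are 5.7 times smaller. These lengths are shorter than that of the $\tau$ lepton and well inside the CMS requirement $|d_{xy}|<500\ \mu$m [9], so we treat the decays as prompt.

For so pure a wino, the physical mass splitting is about 165 MeV. The mode $\tilde\chi_1^\pm\to\tilde\chi_1^0\pi^\pm$ then has a partial decay length near 6 cm [14], so its branching ratio is below 0.2%.

### 3.4 A lower bound on the signal yield

Let $P_+$ and $P_-$ be the sums over $i$ of the positive and negative parts of $(|\xi_i+\delta_i|^2-|\xi_i|^2)/|\xi|^2$. The Cauchy–Schwarz inequality gives $P_++P_-\le2d+d^2$.

Consider a seesaw triplet of mass $M$ with flavor fractions

$$f_i'=\frac{\min(|\xi_i|^2,|\xi_i+\delta_i|^2)}{(1-P_-)|\xi|^2}.$$

Put $F=(2F_W+F_Z+F_h)/4$, which is at least 0.97. By Eq. (10), each two-body branching ratio of the wino is at least $\kappa$ times that of this triplet, where

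$$\kappa=\frac{1-P_-}{1+\frac{F_h}{4F}(P_+-P_-)+\frac RF}\ \ge\ 1-2d-d^2-\frac{|R|}F .\tag{15}$$

The production cross sections are equal, because gauge couplings fix them. The yield in any analysis bin is a sum of products of two branching ratios with non-negative efficiencies. Discarding the three-body events, we obtain in every bin

$$S_{\rm wino}\ \ge\ \kappa^2\,S_{\rm seesaw}(M,f').\tag{16}$$

For an explicit bound, take $m_A=m_L=\tilde m\ge10$ TeV, $3\le\tan\beta\le10$ and $565\le M\le1000$ GeV. In this range:

- $3\tilde m^6J_1\ge0.67$ and $3\tilde m^6J_2\ge0.91$;
- $Y_2/s_{2\beta}^2\le2.31$ and $|Y_1|/s_{2\beta}\le1.21$;
- $K_{1,2}\le1.02$.

With $z=\sqrt t\,({\rm TeV}/\tilde m)$, Eqs. (12) and (13) give $d\le0.64z$ and $|R|\le0.26z+3.15z^2$. Therefore

$$\kappa\ge1-1.6z-3.7z^2 .\tag{17}$$

By *heavy scalars* we mean $z\ll1$. In this regime the wino and seesaw signals coincide.

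## 4 Results and Discussions

### 4.1 Normal Hierarchy

We first test Eq. (10) on the best-fit points of Ref. [4], which have $m_L=2$ TeV and $m_A=3$ TeV. We read the tabulated $B_i$ in GeV$^2$ and neglect their small shift under the change of basis. The overall sign of $\delta$ depends on the convention for $B_i$, and we fix it so that $\delta_i/\xi_i>0$. Equations (2) and (9) give

- NH: $10^6\xi=(1.43,1.49,2.71)$ and $10^6\delta=(0.160,0.029,0.752)$;
- IH: $10^6\xi=(0.26,3.05,3.09)$ and $10^6\delta=(0.568,0.903,0.645)$.

The chargino branching ratios in percent, normalized to the two-body width, are:

| | $W\nu$ | $Ze$ | $Z\mu$ | $Z\tau$ | $he$ | $h\mu$ | $h\tau$ |
|---|---|---|---|---|---|---|---|
| NH, Eq. (10) | 45.3 | 4.0 | 4.4 | 14.3 | 4.8 | 4.4 | 22.8 |
| NH, Ref. [4] | 45.35 | 4.40 | 4.46 | 14.45 | 5.11 | 4.31 | 21.92 |
| IH, Eq. (10) | 43.9 | 0.08 | 10.8 | 11.1 | 0.77 | 17.7 | 15.8 |
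| IH, Ref. [4] | 43.99 | 0.08 | 11.02 | 11.48 | 0.74 | 17.12 | 15.57 |

All fourteen entries agree to within one percentage point. In particular, $\delta_i$ explains why the flavor pattern of the Higgs channel differs from that of the $Z$ channel.

The same $b_i$ fix the three-body rate. At the NH point, $\omega=4.5$, $Y_2=0.090$ and $K_2=1.6$. The two terms of Eq. (12) then give $R\simeq2.9+0.2$. Modes such as $\ell b\bar b$, $\ell t\bar t$ and $\nu t\bar b$ carry about 74% of the width, and ${\rm Br}(Z\ell)$ is about 6%. The value of 23% in Ref. [4] is the fraction of the two-body width only.

#### 4.1.1 Reinterpreting the CMS multilepton search

CMS [9] searched 138 fb$^{-1}$ of 13 TeV data for one mass-degenerate, promptly decaying seesaw triplet, with free flavor fractions. The observed 95% CL lower limits $M_0(f)$, in GeV, are:

| $f_\tau$ | $f_e=0,\ 0.1,\ 0.2,\ \dots$ |
|---|---|
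| 0 | 1065, 1060, 1055, 1045, 1040, 1035, 1025, 1020, 1010, 1000, 990 |
| 0.1 | 1050, 1045, 1035, 1030, 1020, 1015, 1005, 1000, 990, 980 |
| 0.2 | 1030, 1025, 1020, 1010, 1005, 995, 985, 975, 965 |
| 0.3 | 1015, 1005, 1000, 990, 980, 970, 960, 950 |
| 0.4 | 990, 980, 975, 965, 955, 940, 930 |
| 0.5 | 965, 955, 945, 935, 925, 915 |
| 0.6 | 935, 925, 915, 905, 895 |
| 0.7 | 910, 895, 885, 870 |
| 0.8 | 870, 860, 845 |
| 0.9 | 925, 910 |
| 1 | 890 |

We interpolate linearly between entries. For heavy scalars, Section 3 shows that the wino has the production rate, branching ratios and distributions of this signal. The table thus applies directly, and

$$M>845\ {\rm GeV}\qquad\text{for any flavor composition and either hierarchy.}\tag{18}$$

The loop contribution in NH is smallest, with $t=m_2/m_3$, when $\xi$ lies along $\nu_3$. Then $f_i=|U_{i3}|^2=(0.02,0.56,0.42)$, and

$$M>980\ {\rm GeV}.\tag{19}$$

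This limit from existing data exceeds the HL-LHC projection of Ref. [4]. The gain arises because the resonance search needs $\tilde\chi_1^\pm\to Z\ell\to3\ell$, whereas the inclusive search accepts all three bosons and hadronic $\tau$ decays.

The wino pair cross sections at 500, 800 and 1000 GeV are 68, 7.0 and 2.0 fb [4, 6]. With ${\rm Br}(h)\simeq1/4$, the two-Higgs rate at 845 GeV is therefore about 0.3 fb. This is less than a third of the rate at the 1100 GeV boundary of Ref. [6], so we do not expect that search to be competitive here.

#### 4.1.2 Finite scalar masses and future prospects

Let $\mu_{95}(M,f)$ be the CMS upper limit on the signal strength. We adopt the usual convention that additional signal does not weaken an exclusion. Equation (16) then excludes the wino whenever $\kappa^2>\mu_{95}(M,f')$.

To convert this criterion into a mass, we **assume** $\mu_{95}\le(M/M_0)^3$ below $M_0$. The production rate falls roughly as $M^{-5}$, so this allows the cross-section limit to weaken as $M^{-2}$ toward lower masses. The limit becomes $M_0\kappa^{2/3}$. We have not checked the assumption against the CMS likelihood, so the finite-$\tilde m$ entries below, obtained from Eq. (17), are estimates.

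| Limit in GeV | Heavy scalars | $\tilde m=100$ TeV | 30 TeV | 10 TeV |
|---|---|---|---|---|
| NH, any $\xi$ | 845 | 820 | 750 | none from Eq. (17) |
| NH, $\xi$ along $\nu_3$ | 980 | 970 | 960 | 920 |
| IH, any $\xi$ (Section 4.2) | 930 | 920 | 880 | 780 |

The same estimate allows a direct comparison with Ref. [4], which holds its tabulated NH branching ratios fixed as the mass varies. Those ratios give $\kappa=0.90$ and $f'=(0.19,0.19,0.62)$, for which $M_0=910$ GeV. The estimated limit is about **850 GeV, compared with 565 GeV for the same input**.

We can also include the three-body modes for that spectrum, keeping $t\simeq1$ and the flavor directions of the best-fit point. At $M=650$ GeV we find $d\simeq0.33$, $R\simeq0.45$ and $\kappa\simeq0.62$. This mass still meets the criterion, even with every three-body event discarded.

For heavy scalars, seesaw projections carry over too. Elsayed and Wu [15] expect a reach of about 1.6 TeV with 500 fb$^{-1}$ at 13.6 TeV, for equal flavor fractions.

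### 4.2 Inverted Hierarchy

The massless state is now $\nu_3$. At the central values of Ref. [4], $|U_{i3}|^2=(0.0223,0.5647,0.4130)$. The last relation in Eq. (7) and the Cauchy–Schwarz inequality give

$$f_\tau\le1-|U_{\tau3}|^2=0.587 .$$

Every CMS entry with $f_\tau\le0.6$, and hence every linear interpolation between them, satisfies

$$M_0/{\rm GeV}\ge1065-100f_e-217f_\tau .$$

The maximum of $100f_e+217f_\tau$ is the larger eigenvalue of ${\rm diag}(100,0,217)$ restricted to the plane $\sum_iU_{i3}\xi_i=0$. This $2\times2$ matrix has

$${\rm tr}=100(1-|U_{e3}|^2)+217(1-|U_{\tau3}|^2)=225.15,$$

$$\det=100\cdot217\,|U_{\mu3}|^2=12254 .$$

Its larger eigenvalue is 133. For heavy scalars and all CP phases we therefore obtain

$$M>930\ {\rm GeV}\qquad({\rm IH}).\tag{20}$$

At the IH best-fit point of Ref. [4], the scalars are not heavy in this sense. There $\omega=2.9$ and $R\simeq1.2+0.2$. Three-body modes carry about 55% of the width, and ${\rm Br}(Z\ell)\simeq10\%$.

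Equation (4) also provides a check of both best-fit points, since for real parameters the massless state must lie along $\xi\times B$. The moduli of its components are:

| | From $\xi\times B$ | Required column of $U$ | Matching row of $U$ ($\delta_{\rm CP}=0$) |
|---|---|---|---|
| NH | (0.84, 0.52, 0.16) | (0.82, 0.28–0.46, 0.35–0.51) | (0.82, 0.56, 0.15) |
| IH | (0.35, 0.68, 0.64) | (0.15, 0.75, 0.64) | (0.35, 0.68, 0.64) |

The vectors agree with rows of $U$ and not with the required columns. This suggests that the mixing matrix was transposed in that fit, although we cannot confirm it without the code. Equations (18)–(20) do not rely on those points.

## 5 Conclusion

A wino LSP in the bRPV MSSM behaves as a type-III seesaw triplet, up to a shift of its Higgs coupling and a set of three-body decays. We have computed both effects and bounded them with the measured neutrino masses.

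For heavy scalars, published CMS data raise the mass limit from 565 GeV to 845 GeV for any flavor composition. The limit is 930 GeV for IH, and 980 GeV for NH with $\xi$ along $\nu_3$.

For scalars at a few TeV, we have derived the widths and the yield inequality (16), but our mass limits there depend on the scaling assumed in Section 4.1.2. Three-body decays to top and bottom quarks can dominate in that regime, and future searches should include them.
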